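\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\def\cc{{\mathbb C}}
\def\ff{{\mathbb F}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\R{{\mathcal R}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title{Generators of Cox rings of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artebani, Garbagnati and Laface
which describes minimal generators for the Cox ring of an extremal
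rational elliptic surface. The proof uses no classification of such
surfaces or of their singular fibers, and it applies to every rational
elliptic surface with a section.
\end{abstract}
\maketitle

\section*{Introduction}
Let $\pi:X\to\pp^1$ be a relatively minimal elliptic fibration with a
section, where $X$ is a smooth complex projective rational surface.
Its Cox ring
\[
\R(X)=\bigoplus_{[D]\in\Pic(X)}H^0(X,\Osh_X(D))
\]
is finitely generated exactly when $\pi$ is {\em extremal}, that is when
$\pi$ has finitely many sections \cite{ArLa}. For such surfaces Artebani,
Garbagnati and Laface proved that four kinds of degrees suffice to
generate $\R(X)$: those of negative curves, of conic bundles, of the
fibers of $\pi$, and of pull-backs of lines by birational morphisms
$X\to\pp^2$. From this they extracted a minimal set of generators
\cite[Theorem 2.10, Corollary 2.11]{AGL}.

Their proof examines the possible configurations of curves orthogonal to
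a nef divisor $D$, and the base locus which appears when one of these
curves is subtracted from $D$. It relies on the classification of
extremal surfaces by Miranda and Persson \cite{MiPe}, on a table of
intersections between sections and fiber components, and on the
fundamental cycles of ADE singularities. Some of the surfaces need
separate arguments. Artebani and P\'erez Garbayo \cite{APG} later treated
weak del Pezzo surfaces and extremal Halphen surfaces of higher index by
means of Koszul sequences. They describe the possible degrees in terms of
the Hilbert basis of the nef cone, which in general contains classes not
in the above list.

Our purpose is to prove the result of \cite{AGL} without studying any
configuration of curves. The external tools are the theorems of
Riemann--Roch, Hodge and Kawamata--Viehweg, and the cone theorem for
surfaces. Extremality is never used, so we also obtain minimal generators
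when $\R(X)$ is not finitely generated. We do not revisit the computation
of the relations carried out in \cite{AGL}.

The argument starts from two known ideas. The first is to restrict
sections to a negative curve, as in \cite[Theorem 3.2]{BP},
\cite[Lemma 2.5]{AGL} and \cite[Proposition 2.5]{APG}; Laface and Li
\cite[Theorem 1.3]{LL} use it for the zero section of elliptic surfaces
of Kodaira dimension one. The second is to write a nef divisor in terms
of the anticanonical classes of successive blow-downs of $X$, as in
\cite[Corollary 2.5]{Te}; see also \cite[\S 2]{De} and
\cite[Proposition 1.2]{APG}. What we add is a way to dispose of these
anticanonical classes. In degree at most three, a pigeonhole argument
gives a negative curve missing all the blown-up points, and we restrict
to that curve. In degree at least four, we split off a conic.

The paper is organized as follows.

Section 1 fixes the notation and contains two lemmas, one on fixed
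components and one on restriction to a negative curve.

In Section 2 we decompose nef divisors and prove the main result,
Theorem \ref{main}, together with its minimal form,
Corollary \ref{minimal}.

Section 3 recovers the criterion for finite generation and gives a
non-extremal example.

\section{Basic setup}
\subsection{Elliptic surfaces}\label{ell}
Throughout, $\pi:X\to\pp^1$ is as in the introduction, not necessarily
extremal, and $F$ is a smooth fiber. We refer to \cite{SS} for the
following standard facts. One has $-K_X\sim F$, the group $\Pic(X)$ is
free of rank ten, and $\pi$ has no multiple fibers. For $m\geq 0$ the
space $H^0(X,mF)=\Sym^mH^0(X,F)$ has dimension $m+1$.

A {\em negative curve} is a prime divisor of negative self-intersection.
By the adjunction formula, a prime divisor $G$ of $X$ is
\begin{itemize}
\item a fiber of $\pi$ or a $(-2)$-curve in a fiber, if $G\cdot F=0$;
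\item a section of $\pi$ and a $(-1)$-curve, if $G\cdot F=1$;
\item nef, if $G\cdot F\geq 2$.
\end{itemize}
If $M$ is nef and $M\cdot F>0$, then $M-K_X\sim M+F$ is nef and big.
Hence Kawamata--Viehweg vanishing and Riemann--Roch give
\begin{equation}\label{rr}
h^0(X,M)=1+\tfrac12\,M\cdot(M+F).
\end{equation}
The next lemma is a special case of a theorem of Harbourne
\cite[Theorem III.1]{Har}. We include a direct proof.

\begin{lemma}\label{free}
Let $M$ be a nef divisor with $M\cdot F\geq 2$. Then $|M|$ is non-empty
and has no fixed components. In particular, for any prime divisor $A$
with $M\cdot A=0$, some member of $|M|$ is disjoint from $A$.
\end{lemma}
\begin{proof}
The system is non-empty by \eqref{rr}. Let $Z$ be its fixed part, so that
$M'=M-Z$ is nef and $h^0(X,M')=h^0(X,M)$.

If $M'\cdot F=0$, then $M'\sim aF$ with $a\geq 0$ by the Hodge index
theorem, and $h^0(X,M)=a+1$. This contradicts \eqref{rr}, because
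\[
M\cdot(M+F)\geq M\cdot(M'+F)\geq 2(a+1).
\]
Thus \eqref{rr} holds for both $M$ and $M'$, and subtracting we get
$Z\cdot(M+M'+F)=0$. As $M$, $M'$ and $F$ are nef, $Z$ is orthogonal to
each of them. Then $Z^2=Z\cdot(M-M')=0$ and $Z\cdot(M+F)=0$. Since
$(M+F)^2>0$, the Hodge index theorem gives $Z=0$.
\end{proof}

\subsection{Cox rings}\label{cox}
See \cite{ADHL} for the construction of $\R(X)$. We write $s_Z$ for a
defining section of an effective divisor $Z$, and $\R_+$ for the ideal
spanned by the homogeneous elements of non-zero degree. By induction on
the intersection with an ample class, a set of homogeneous elements of
$\R_+$ generates $\R(X)$ if and only if it spans $\R_+/\R_+^2$. It
generates minimally if and only if it gives a basis of this quotient.

We call $[D]$ a {\em necessary degree} if $\R_+/\R_+^2$ is non-zero in
degree $[D]$. For $[D]\neq 0$, the part of $\R_+^2$ of degree $[D]$ is
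spanned by the defining sections of the members of $|D|$ which are not
prime. In particular every necessary degree is the class of a prime
divisor.

\begin{lemma}\label{restrict}
Let $D=mF+Z$, where $m\geq 0$ and $Z\geq 0$ is a divisor whose support is
disjoint from some negative curve $A$. If $[D]$ is a necessary degree,
then the divisor $mF+Z$ is prime.
\end{lemma}
\begin{proof}
The curve $A\cong\pp^1$ is mapped by $\pi$ either isomorphically onto
$\pp^1$ or to a point. In both cases $H^0(X,mF)\to H^0(A,mF|_A)$ is
surjective. Since $s_Z$ has no zeros on $A$, it follows that
\[
H^0(X,D)=s_A\cdot H^0(X,D-A)+s_Z\cdot\Sym^mH^0(X,F).
\]
We have $D\not\sim A$, because $D\cdot A\geq 0$, so the first summand
lies in $\R_+^2$. If $mF+Z$ is not prime, then so does the second.
\end{proof}

\section{Generators for the Cox rings of rational elliptic surfaces}
In this section we show that Lemma \ref{restrict} excludes all degrees
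other than the expected ones. The divisor $Z$ and the curve $A$ will come
from a sequence of blow-downs adapted to the degree.

\subsection{Blow-downs}
Consider any sequence of contractions of $(-1)$-curves
\begin{equation}\label{seq}
X=X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_8.
\end{equation}
Let $\varphi_i:X\to X_i$ be the composite morphism and let $P$ be the
$(-1)$-curve contracted by $\varphi_1$. We put
\[
H_i=\varphi_i^*(-K_{X_i})\sim F+E_i,
\]
where the relative canonical divisor $E_i\geq 0$ is supported on the
exceptional locus of $\varphi_i$. Note that $H_0\sim F$ and
$H_i\cdot F=K_{X_i}^2=i$.

A $(-1)$-curve meets a smooth anticanonical curve of genus one
transversally at one point. By induction, $F_i=\varphi_i(F)$ is therefore
a smooth anticanonical curve of genus one, and the exceptional locus of
$\varphi_i$ is mapped to a set
\[
\Sigma_i\subset F_i,\qquad \#\Sigma_i\leq i.
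\]
Since $F_i^2=i\geq 0$, the divisors $F_i$ and $H_i$ are nef. By
adjunction, a negative curve of $X_i$ is either a $(-1)$-curve, or a
$(-2)$-curve disjoint from $F_i$.

In particular $X_8$ is a Hirzebruch surface $\ff_n$ with $n\leq 2$. Its
nef classes are the non-negative integer combinations of a fiber of the
ruling and of a section with self-intersection $n$. We denote the
pull-backs of these two curves to $X$ by $Q$ and $S$, so that
$Q\cdot F=2$ and $S\cdot F=n+2$.

\begin{lemma}\label{pigeon}
For $0\leq i\leq 3$ there is a negative curve $A\subset X$ which is
disjoint from the exceptional locus of $\varphi_i$ and is contracted by
$\varphi_{2i+1}$.
\end{lemma}
\begin{proof}
The morphism $X_i\to X_{2i+1}$ contracts $i+1$ curves, whose intersection
matrix is negative definite. If one of them is a $(-2)$-curve, it misses
$F_i$ and hence $\Sigma_i$. Otherwise they are $(-1)$-curves, pairwise
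disjoint by negative definiteness, and one of them misses $\Sigma_i$
because $\#\Sigma_i\leq i$. In either case we take for $A$ the preimage
in $X$ of the curve we have found.
\end{proof}

\begin{lemma}\label{conic}
Let $T$ be one of $H_4,\dots,H_7$, or let $T=S$ and $n=2$. Then $|T|$ has
a member which is disjoint from $P$ and is not prime.
\end{lemma}
\begin{proof}
Let $T=H_j$ and $p=\varphi_j(P)\in F_j$. Choose a smooth fiber $C$ of the
ruling $X_j\to X_8\to\pp^1$ with $p\notin C$. As $C$ is connected and
$X_j$ is rational, we have $h^1(X_j,-C)=0$. Hence the restriction
\[
H^0(X_j,F_j-C)\longrightarrow H^0\bigl(F_j,(F_j-C)|_{F_j}\bigr)
\]
is surjective. The line bundle on the right has degree $j-2\geq 2$ on a
curve of genus one, so it has no base points. Thus some $G\in|F_j-C|$
misses $p$, and we take $\varphi_j^*(C+G)$.

If $T=S$ and $n=2$, we take $\varphi_8^*(2C+G)$, where $C$ is a fiber
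missing the point $\varphi_8(P)\in F_8$ and $G$ is the $(-2)$-curve of
$\ff_2$, which is disjoint from $F_8$.
\end{proof}

\subsection{Nef divisors}
We use the cone theorem in the following form
\cite[Theorems 1.24 and 1.28]{KM}: on a smooth projective surface $Y$ of
Picard number at least three, the closed cone of curves is generated by
its part where $K_Y\geq 0$ and by the classes of the $(-1)$-curves.

\begin{lemma}\label{dec}
For any nef divisor $D$ of $X$ there are a sequence \eqref{seq} and
non-negative integers $a_0,\dots,a_7,b,c$ such that
\[
D\sim a_0H_0+\dots+a_7H_7+bQ+cS.
\]
\end{lemma}
\begin{proof}
Set $D_0=D$. Suppose that $X_i$ and a nef divisor $D_i$ on it are given,
with $i\leq 7$. The rational surface $X_i$ has Picard number
$10-i\geq 3$, so it contains $(-1)$-curves. Choose one, say $E$, for
which $a_i=D_i\cdot E$ is minimal. Then $D_i+a_iK_{X_i}$ is nef by the
cone theorem, and it is orthogonal to $E$. Hence it is linearly
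equivalent to the pull-back of a nef divisor $D_{i+1}$ by the contraction
$X_i\to X_{i+1}$ of $E$. After eight steps
$D\sim\sum a_iH_i+\varphi_8^*D_8$, with $D_8$ nef on $\ff_n$.
\end{proof}

\subsection{Generators of the Cox ring}
As in \cite{AGL}, a {\em conic bundle} is a divisor $D$ with $D^2=0$ and
$D\cdot F=2$ whose linear system has no base points. We also borrow the
following term from that paper.

\begin{definition}\label{dis}
A class in $\Pic(X)$ is {\em distinguished} if it is the class of
\begin{enumerate}
\item a $(-1)$-curve or a $(-2)$-curve,
\item a conic bundle,
\item $-K_X$, or
\item the pull-back of a line by a birational morphism $X\to\pp^2$.
\end{enumerate}
\end{definition}

Observe that $Q$ is of type (ii), while $S$ is of type (ii) if $n=0$ and
of type (iv) if $n=1$.

\begin{theorem}\label{main}
Let $\pi:X\to\pp^1$ be a relatively minimal rational elliptic surface
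with a section. Then $\R(X)$ is generated by its homogeneous elements of
distinguished degree.
\end{theorem}
\begin{proof}
We must show that any necessary degree $[D]$ is distinguished. It is the
class of a prime divisor, so by \S\ref{ell} either it is of type (i) or
(iii), or $D$ is nef with $D\cdot F\geq 2$. Assume the latter. By
Lemma \ref{dec} we have $D\sim B+N$, where
\[
B=a_0H_0+\dots+a_3H_3,\qquad N=a_4H_4+\dots+a_7H_7+bQ+cS.
\]

We first exclude the three cases in the following table. Each row
specifies an index $i$ and a divisor $N'$ with
$D\sim a_0H_0+\dots+a_iH_i+N'$.
\[
\begin{array}{l|c|l}
\text{Case} & i & N'\\
\midrule
a_0>0 & 0 & a_1H_1+a_2H_2+a_3H_3+N\\
B=H_1 & 1 & N\\
N=0 & 3 & 0
\end{array}
\]
In each row $m=a_0+\dots+a_i$ is positive, and $N'$ is the pull-back of a
nef divisor of $X_{2i+1}$. Moreover $N'=0$ or $N'\cdot F\geq 2$; in the
first row this holds because $N'\cdot F=D\cdot F$. Let $A$ be the curve
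given by Lemma \ref{pigeon} for this $i$. Then $N'\cdot A=0$, so by
Lemma \ref{free} some $G\in|N'|$ is disjoint from $A$ (take $G=0$ if
$N'=0$). We obtain
\[
D\sim mF+Z,\qquad Z=a_0E_0+\dots+a_iE_i+G,
\]
where $Z$ is disjoint from $A$. Since $m>0$ and $Z\cdot F=D\cdot F>0$,
the divisor $mF+Z$ is not prime. This contradicts Lemma \ref{restrict}.

Thus $a_0=0$, $B\neq H_1$ and $N\neq 0$. It follows that $B\cdot P=0$,
and that either $B=0$ or $B\cdot F=a_1+2a_2+3a_3\geq 2$. By
Lemma \ref{free}, each of
\[
B,\ H_4,\dots,H_7,\ Q,\ S
\]
is linearly equivalent to a divisor $\geq 0$ disjoint from $P$. Adding
these divisors with their multiplicities in $B+N$, we get a member of
$|D|$ disjoint from $P$. By Lemma \ref{restrict} with $m=0$ and $A=P$,
every such member is prime. Since $N\neq 0$, this forces $B=0$ and
$N\in\{H_4,\dots,H_7,Q,S\}$. For the same reason Lemma \ref{conic} rules
out $H_4,\dots,H_7$, and also $S$ when $n=2$. Hence $D\sim Q$, or
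$D\sim S$ with $n\leq 1$, and $[D]$ is distinguished.
\end{proof}

\begin{corollary}\label{minimal}
Let $r$ be the number of reducible fibers of $\pi$. Defining sections of
the following curves form a minimal set of generators of $\R(X)$:
\begin{enumerate}
\item all $(-1)$-curves and all $(-2)$-curves;
\item one smooth fiber of each conic bundle with exactly one reducible
fiber;
\item $\max(0,2-r)$ distinct smooth fibers of $\pi$;
\item for each birational morphism $X\to\pp^2$, up to automorphisms of
$\pp^2$, whose exceptional locus is mapped to a single point, the
pull-back of one line missing that point.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{main} and \S\ref{cox}, it suffices to find, for each
distinguished class $[D]$, a basis of $H^0(X,D)$ modulo the sections of
the non-prime members of $|D|$. A negative curve is the only member of
its linear system, which gives (i).

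If $D$ is a conic bundle or $D=F$, then $|D|$ is a pencil (for a conic
bundle, by \eqref{rr}). Its non-prime members are its reducible members.
Indeed $\pi$ has no multiple fibers, and a member $kG$ of a conic bundle
with $k\geq 2$ would have $G^2=0$ and $G\cdot F=1$, against adjunction.
Any two distinct members of a pencil span it. So if $s$ members are
reducible, then $\max(0,2-s)$ smooth members give the required basis.
For a conic bundle $s\geq 1$, since $X$ has Picard number greater than
two. This gives (ii) and (iii).

Finally let $D$ be the pull-back of a line by $\varphi:X\to\pp^2$. The
members of $|D|$ are the pull-backs of the lines, and the non-prime ones
come from the lines which meet the image of the exceptional locus. Their
equations span a hyperplane of $H^0(X,D)$ if this image is one point, and
the whole space otherwise. This gives (iv).
\end{proof}

\begin{remark}
For extremal $X$ these statements give
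\cite[Theorem 2.10, Corollary 2.11]{AGL}. There, type (iv) consists of
the nef classes with $D^2=1$ and $-K_X\cdot D=3$, which include ours. The
minimal set of \cite{AGL} keeps those orthogonal to a connected curve
with nine components which contracts to a smooth point. The target of
such a contraction is a smooth rational surface of Picard number one,
that is $\pp^2$, and $D$ is then the pull-back of a line. These are
therefore the classes in Corollary \ref{minimal}(iv). Finally, $r\geq 1$
for extremal $X$ by the Shioda--Tate formula \cite{SS}, so that one
smooth fiber of $\pi$ is needed if $r=1$, and none otherwise.
\end{remark}

\section{Applications}
Finite generation was not assumed above, so the criterion of \cite{ArLa}
for surfaces with a section comes out as a consequence.

\begin{corollary}
The ring $\R(X)$ is finitely generated if and only if $\pi$ is extremal.
\end{corollary}
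\begin{proof}
Each section of $\pi$ gives a different necessary degree, so finite
generation implies extremality. Conversely, an extremal surface has
finitely many negative curves. A class of type (ii) is determined by the
components of one of its reducible fibers, and a class of type (iv) by
the curves which the morphism contracts. All these curves are negative,
so there are finitely many distinguished classes.
\end{proof}

\begin{example}
Suppose that all fibers of $\pi$ are irreducible, as happens for a
general pencil of plane cubics. Then $X$ has no $(-2)$-curves. Each
reducible fiber of a conic bundle consists of two $(-1)$-curves, so there
are eight such fibers. Likewise, any birational morphism $X\to\pp^2$
contracts nine disjoint curves. By Corollary \ref{minimal}, the ring
$\R(X)$ is minimally generated by the defining sections of the infinitely
many $(-1)$-curves together with a basis of $H^0(X,-K_X)$.
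\end{example}

\end{document}
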